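\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumptions}[theorem]{Assumptions}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\dv}{\operatorname{div}}
\title{The Random Walk Metropolis Algorithm Out Of Stationarity For General Targets: Diffusion Limit And Self-Annealing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Diffusion limits are the basis of the usual rules for tuning the Random Walk Metropolis (RWM) algorithm and for predicting its cost. Out of stationarity they are known for product targets and for targets with a density with respect to an infinite dimensional Gaussian. We remove these structural assumptions. For every potential on $\R^N$ with bounded Hessian, and every starting point, the accepted moves of RWM stay for $O(N)$ steps within Euclidean distance $O(\log N)$ of a Langevin diffusion whose temperature follows a deterministic, self-consistent schedule. No convexity, functional inequality or third derivative is required.

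Two consequences follow. First, the acceptance formula behind the $0.234$ rule holds at all but $O(N)$ steps, even if the chain is exponentially slow to mix. Second, RWM with a large step size anneals itself, although its target is fixed: if the tempering path has no phase transition, it reaches the equilibrium phase from any overdispersed start in $O(N)$ steps. For a Curie--Weiss model we show that the Langevin diffusion, and RWM tuned by the $0.234$ rule, need exponential time from a start where a larger step size needs $O(N)$ steps.
\end{abstract}

\noindent{\bf MSC:} Primary 60J22; secondary 60H10, 65C05.\\
{\bf Keywords:} Markov Chain Monte Carlo, Random Walk Metropolis algorithm, diffusion limit, optimal scaling, simulated annealing.

\section{Introduction}

\subsection{Setting and Main Result}
Let $\pi\propto e^{-U}$ be a probability density on $\R^N$. From the state $x$, the RWM algorithm proposes
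\begin{equation}\label{proposal}
y=x+\sqrt{2\delta}\,\xi,\qquad \delta=\ell^2/N,\qquad \xi\sim\cN(0,I_N),
\end{equation}
and accepts with probability $1\wedge e^{U(x)-U(y)}$. Optimal scaling theory asks what the chain does for large $N$, and what this says about its cost and about the choice of $\ell>0$. In applications the coordinates of $\pi$ are dependent and the chain starts far from equilibrium. We treat this situation assuming only that $\|\nabla^2U\|\le1$ in operator norm. Any other bound on the Hessian reduces to this one by rescaling $x$ and $\ell$.

Here is an informal statement. The precise versions are Theorems \ref{thm:limit}--\ref{thm:CW}.

\medskip\noindent{\bf Main Result.} {\em Start the RWM chain $X_k$ at any $x_0\in\R^N$, and let $A_k$ count the moves accepted up to step $k$. For $k\le TN$, the point $X_k$ is within distance $C(\ell,T)\log N$ of $Y_{\delta A_k}$, where
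\begin{gather}
dY_\tau=-\beta(r_\tau,b_\tau)\nabla U(Y_\tau)\,d\tau+\sqrt2\,dW_\tau,\qquad Y_0=x_0,\label{SDE}\\
r_\tau^2=N^{-1}\EE|\nabla U(Y_\tau)|^2,\qquad b_\tau=N^{-1}\EE\,\Delta U(Y_\tau).\label{rb}
\end{gather}
Moreover $\delta A_k$ is close to $\tau(k/N)$, where
\begin{equation}\label{ODE}
\tau'(t)=\ell^2\alpha(r_{\tau(t)},b_{\tau(t)}),\qquad\tau(0)=0 .
\end{equation}
The inverse temperature $\beta(r_\tau,b_\tau)$ is close to $1$ outside a set of times of finite measure. When $\ell$ is large the cooling is slow, and the chain inherits the advantage of annealing over a sudden quench.}
\medskip

The functions $\alpha$ and $\beta$ are defined, for $r\ge0$ and $b\in\R$, by
\begin{equation}\label{ab}
\alpha(r,b)=\EE[1\wedge e^Q],\qquad
\beta(r,b)=\frac{2\,\EE[e^Q;Q<0]}{\alpha(r,b)}\in[0,2],\qquad
Q\sim\cN(-\ell^2b,\,2\ell^2r^2).
\end{equation}

\begin{remark}\leavevmode
\begin{itemize}
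\item A single move has length about $\sqrt2\ell$, and $N$ steps cover a distance of order $\sqrt N$. The error is therefore no larger than the total length of $O(\log N)$ moves. The constant depends on neither $U$ nor $x_0$.
\item In the time $t=k/N$ the limit has drift $-\ell^2\alpha\beta\nabla U$ and noise $\sqrt{2\ell^2\alpha}\,dW$. For $U=|x|^2/2$ one has $b_\tau=1$, and $S=r^2$ solves $S'=2\ell^2\alpha(1-\beta S)$. This is the ODE of \cite{CRR,KOS}.
\item In stationarity $\ell$ only sets the speed of the limit. Out of stationarity it also sets the cooling schedule, and thereby decides which phase of a multimodal target is reached. The scaling $N^{-1}$ is thus universal, but the effect of the constant $\ell$ on the cost can be exponential in $N$.
\end{itemize}
\end{remark}

\subsection{Relation to the Literature}
The diffusion limit and the $0.234$ rule are due to Roberts, Gelman and Gilks \cite{RGG}, for product targets in stationarity; see \cite{DSZ} for a recent unified treatment of products. Stationary results for dependent targets include \cite{BR,MPS,YRR}. Of these, \cite{YRR} is the most general. It restricts the dependence between coordinates and the third derivatives, and leaves the transient phase aside.

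Out of stationarity, Christensen, Roberts and Rosenthal \cite{CRR} treated the Gaussian target. Jourdain, Leli\`evre and Miasojedow \cite{JLM1,JLM2} treated i.i.d.\ products with bounded second and third derivatives and chaotic initial data. The functions \eqref{ab} are theirs, up to normalization. They also proved entropy dissipation for their limit, a computation which Section \ref{sec:entropy} adapts, and noted that the limit is not a time change of the Langevin diffusion.

Our starting point is the work of Kuntz, Ottobre and Stuart \cite{KOS} on non-product targets which have a density with respect to a Gaussian measure on a Hilbert space. There the non-Gaussian part of $U$ is of order one, and it does not affect the limiting acceptance rate. Here the interaction may be of order $N$, as it is for Gibbs fields, for mean field models, and for regression with a number of observations proportional to $N$. Neither exchangeability nor a closed ODE is then available. We replace them by a smoothing estimate for $\Delta U$, Lemma \ref{lem:semigroup}(c). Our error is Euclidean, so it controls all but $O(\log^2N)$ coordinates in any orthonormal basis. It does not formally contain the weighted norm convergence of \cite{KOS}, which concerns prescribed coordinates.

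Andrieu, Lee, Power and Wang \cite{ALPW} bound the mixing time of RWM under isoperimetric assumptions, without identifying the dynamics. The small step limit of Metropolis in fixed dimension is classical; see \cite{WSPT} and its references. Small Fisher information as a notion of local equilibrium was advocated in \cite{BCESZ}, and $r^2/b$ is a version of the configurational temperature of \cite{Rugh}. We know of no earlier result on self-annealing of RWM.

\subsection{Outline of Paper}
Section \ref{sec:alg} describes the algorithm and Section \ref{sec:prelim} gives notation and assumptions. Section \ref{sec:exist} shows that \eqref{SDE}--\eqref{rb} is well posed and proves the smoothing estimate. The theorems are stated and explained in Section \ref{sec:main}. Section \ref{sec:coupling} constructs the coupling, and Sections \ref{sec:proof1}--\ref{sec:proofCW} contain the proofs. Two computations are deferred to the appendices.

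\section{The Algorithm}\label{sec:alg}
Set
\[
f_x(\xi)=1\wedge e^{U(x)-U(x+\sqrt{2\delta}\xi)},\qquad \acc(x)=\EE f_x(\xi).
\]
The successive accepted positions form a Markov chain
\begin{equation}\label{jump}
Z_0=x_0,\qquad Z_{j+1}=Z_j+\sqrt{2\delta}\,\zeta_{j+1},
\end{equation}
where, given $Z_j=x$, the vector $\zeta_{j+1}$ has density $f_x/\acc(x)$ with respect to $\cN(0,I_N)$. Given the whole sequence $Z$, let the holding times $w_j\in\{1,2,\dots\}$ be independent and geometric with means $1/\acc(Z_j)$. Put $\sigma_j=w_0+\dots+w_{j-1}$. The RWM chain is then
\[
X_k=Z_{A_k},\qquad\text{where } A_k=j\ \text{ for }\ \sigma_j\le k<\sigma_{j+1}.
\]

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_2=(\EE|\cdot|^2)^{1/2}$, $\Phi$ for the standard normal distribution function, and $\one=(1,\dots,1)$. Unless stated otherwise, $C$ and $c$ are positive constants depending only on $\ell$ and on the time horizon $T$. We take $N\ge3$.

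The law of $Y_\tau$ is $\rho_\tau$, and $\alpha_\tau=\alpha(r_\tau,b_\tau)$, $\beta_\tau=\beta(r_\tau,b_\tau)$, $\tau_j=j\delta$. The tempered targets are $\pi_\theta\propto e^{-\theta U}$. Relative entropy and Fisher information are taken \emph{per coordinate}:
\[
H(\rho|\nu)=\frac1N\int\log\frac{d\rho}{d\nu}\,d\rho,\qquad
I_\theta(\rho)=\frac1N\int|\nabla\log\rho+\theta\nabla U|^2d\rho .
\]
The distance of $\rho$ from the tempering path is $\cG(\rho)=\inf_{0<\theta\le1}H(\rho|\pi_\theta)$. Finally, $C_P(\rho)$ is the best constant in $\Var_\rho f\le C_P\int|\nabla f|^2d\rho$.

We use without comment the standard facts \cite{BGL,Tal} that a $\kappa$-strongly log-concave measure $\nu$ has $C_P(\nu)\le1/\kappa$ and satisfies
\[
\frac\kappa2W_2^2(\rho,\nu)\le NH(\rho|\nu)\le\frac1{2\kappa}\int\Big|\nabla\log\frac{d\rho}{d\nu}\Big|^2d\rho,
\qquad \log\EE_\nu e^{f-\EE_\nu f}\le\frac{\Lip(f)^2}{2\kappa}.
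\]

\subsection{Assumptions}
The following is in force throughout. It is all that the diffusion limit requires.

\begin{assumptions}\label{ass:1}
$U\in C^2(\R^N)$ is not constant, and $\|\nabla^2U(x)\|\le1$ for all $x$.
\end{assumptions}

The next conditions concern a sequence $U=U_N$, and are used only for self-annealing.

\begin{assumptions}\label{ass:2}
There are $\lambda,\eta\in(0,1]$ and $K\ge1$, independent of $N$, with the following properties.
\begin{enumerate}
\item {\bf Confinement:} $U(x)=\frac12x\cdot\Lambda x+\Psi(x)$, where $\Lambda$ is symmetric, $\lambda I\le\Lambda\le I$, $\Psi(0)=0$ and $|\nabla\Psi|\le K\sqrt N$. Moreover $\Delta U\ge\lambda N$.
\item {\bf No phase transition along the tempering path:} for all $\theta_0,\epsilon\in(0,1]$ there is $\iota=\iota(\theta_0,\epsilon)\in(0,1]$ such that, for all large $N$, all $\theta\in[\theta_0,1]$ and all $\rho$ with $C_P(\rho)\le\sqrt N$,
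\[
I_\theta(\rho)\le\iota\ \text{ and }\ \cG(\rho)\le\eta\quad\Longrightarrow\quad H(\rho|\pi_\theta)\le\epsilon .
\]
\end{enumerate}
\end{assumptions}

The second condition allows metastable states, which have small $I_\theta$ but are far from $\pi_\theta$. It only asks that they keep a fixed distance $\eta$ from the tempering path. The bound on $C_P$ discards mixtures of phases.

\begin{example}[A soft spin Curie--Weiss model]\label{ex:CW}
For $y\in\R^N$ let $m=N^{-1}\sum_iy_i$ be the magnetization, and set
\[
U^1(y)=\sum_{i=1}^NV(y_i)-N\Big(\frac J2m^2+Bm\Big),\qquad V(z)=\frac{z^2-\log\cosh z}2,\quad J=\frac34,\quad B=\frac1{20}.
\]
For $\mu\ge1$ let $U^\mu(x)=\mu^2U^1(y)$ with $y=x/\mu$. This is the model at inverse temperature $\mu^2$, in the units of Assumptions \ref{ass:1}. We write $m(x)$ for the magnetization of $x/\mu$.
\end{example}

\begin{lemma}\label{lem:CW}
$U^\mu$ satisfies Assumptions \ref{ass:1} and \ref{ass:2} with $\lambda=1/4$, $\eta=10^{-6}$ and $K=\mu$. Moreover there is $m_+>0$ such that $\pi(|m-m_+|>\epsilon)$ is exponentially small in $N$ for every $\epsilon>0$.
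\end{lemma}
\begin{proof}See Appendix B.\end{proof}

\section{Existence And Uniqueness For The Limiting SDE}\label{sec:exist}

\begin{theorem}\label{thm:exist}
For every $x_0$, the system \eqref{SDE}--\eqref{rb} has a unique strong solution with locally bounded second moment.
\end{theorem}

We first collect the properties of the coefficients.

\begin{lemma}\label{lem:ab}
The following hold for $r,r'\ge0$ and $|b|,|b'|\le4$, with $C,c$ depending only on $\ell$.
\begin{enumerate}
\item[(i)] $\alpha\ge c$, the functions $\alpha$ and $r\beta$ are bounded and Lipschitz, and
\begin{equation}\label{betalip}
r\,|\beta(r,b)-\beta(r',b')|\le C(|r-r'|+|b-b'|).
\end{equation}
\item[(ii)] For $r>0$ the numbers $r^2-b$, $\beta r^2-b$ and $1-\beta$ have the same sign, and
$|\beta r^2-b|\ge c\min(r,|r^2-b|)$. If $b=r^2$ then $\alpha=2\Phi(-\ell r/\sqrt2)$.
\item[(iii)] For $r>0$ and $0\le b\le1$ we have $\beta r^2-b\le2r/\ell$ and $\beta\ge c_0e^{-\ell^2}/(1+\ell r)$, with $c_0>0$ absolute.
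\end{enumerate}
\end{lemma}
\begin{proof}See Appendix A.\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Call a measurable map $\tau\mapsto\beta_\tau\in[0,2]$ a \emph{schedule}. For any schedule, the equation $dY=-\beta_\tau\nabla U(Y)d\tau+\sqrt2\,dW$ has a unique strong solution. By Girsanov's theorem $Y_\tau$ has full support, so $r_\tau>0$ for $\tau>0$.

Define schedules recursively by $\beta^n_\tau=1$ for $\tau\le1/n$ and $\beta^n_\tau=\beta(r^n_{\tau-1/n},b^n_{\tau-1/n})$ afterwards. Along a subsequence, $\beta^n$ converges weakly-$*$ to a schedule $\beta^\infty$. Let $Y$ be the corresponding solution. Since
\[
Y^n_\tau-Y_\tau=-\int_0^\tau\beta^n_s\big(\nabla U(Y^n_s)-\nabla U(Y_s)\big)ds-\int_0^\tau(\beta^n_s-\beta^\infty_s)\nabla U(Y_s)\,ds,
\]
Gronwall's lemma gives $Y^n\to Y$ locally uniformly, almost surely and in $L^2$. Thus $(r^n,b^n)\to(r,b)$ locally uniformly. The function $\beta$ is continuous on $\{r>0\}$, so $\beta^\infty_\tau=\beta(r_\tau,b_\tau)$ for almost every $\tau$. This proves existence.

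For two solutions set $e(\tau)=|r_\tau-r'_\tau|+|b_\tau-b'_\tau|$. By \eqref{betalip}, $\|(\beta_s-\beta_s')\nabla U(Y'_s)\|_2\le C\sqrt N\,e(s)$. Gronwall's lemma gives $|r_\tau-r'_\tau|\le C\int_0^\tau e$. Girsanov's theorem and Pinsker's inequality give $|b_\tau-b'_\tau|^2\le CN\int_0^\tau e^2$. Hence $e\equiv0$.
\end{proof}

Because $r\beta$ is bounded, the solution satisfies, uniformly in $x_0$,
\begin{equation}\label{incr}
\|\beta_s\nabla U(Y_s)\|_2\le C\sqrt N,\qquad \|Y_s-Y_{s'}\|_2\le C\sqrt{N|s-s'|}\quad\text{for bounded }|s-s'|.
\end{equation}

The next lemma is the key estimate. For a general function bounded by $N$, smoothing gives a Lipschitz constant of order $N/\sqrt{t-s}$. Part (c) gains a factor $\sqrt N$ when the function is a Laplacian.

\begin{lemma}\label{lem:semigroup}
Let $P_{s,t}$ be the transition operators associated with any schedule. For $0<t-s\le T$, with $C$ depending only on $T$:
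\begin{enumerate}
\item[(a)] $C_P(P_{s,t}(x,\cdot))\le C(t-s)$.
\item[(b)] $|P_{s,t}\dv F|\le C\sqrt{N/(t-s)}\,(P_{s,t}|F|^2)^{1/2}$ for $F\in C_b^1(\R^N;\R^N)$.
\item[(c)] $\Lip(P_{s,t}\Delta\bar U)\le C\sqrt{N/(t-s)}$ for every $\bar U\in C^2$ with $\|\nabla^2\bar U\|\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The bounds are stable under mollification. We may therefore assume that the schedule and the test functions are smooth, and that $U,\bar U$ have bounded derivatives of all orders $\ge2$.

The drift is $2$-Lipschitz, so $|\nabla P_{s,t}f|^2\le e^{4T}P_{s,t}|\nabla f|^2$. Insert this in the identity
\[
P_{s,t}f^2-(P_{s,t}f)^2=2\int_s^tP_{s,u}|\nabla P_{u,t}f|^2du .
\]
Applied on $[u,t]$ it gives (a). Applied on $[s,u]$ it gives the reverse inequality
\begin{equation}\label{reverse}
|\nabla P_{s,t}f|^2\le C(t-s)^{-1}P_{s,t}f^2 .
\end{equation}
Next, differentiate the backward Kolmogorov equation in a constant direction $v$ and use Duhamel's formula. This gives
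\begin{equation}\label{commute}
\partial_vP_{s,t}f=P_{s,t}\partial_vf-\int_s^t\beta_uP_{s,u}\big(\nabla P_{u,t}f\cdot\nabla^2U\,v\big)du .
\end{equation}

For (b), put $F_u=P_{u,t}F$. Take $f=F^i$ and $v$ the $i$-th basis vector in \eqref{commute}, and sum over $i$:
\[
P_{s,t}\dv F=\dv F_s+\int_s^t\beta_uP_{s,u}\operatorname{tr}(\nabla F_u\nabla^2U)\,du .
\]
Both $|\dv F_u|$ and $|\operatorname{tr}(\nabla F_u\nabla^2U)|$ are at most $\sqrt N\|\nabla F_u\|_{HS}$. Summing \eqref{reverse} over components gives $\|\nabla F_u\|_{HS}^2\le C(t-u)^{-1}P_{u,t}|F|^2$. Jensen's inequality now yields (b).

For (c), take $f=\Delta\bar U$ and $|v|=1$. Then $\partial_vf=\dv(\nabla^2\bar U\,v)$, and the field $\nabla^2\bar U\,v$ has length at most one. By (b) and \eqref{commute}, the bounded function $L(u)=\Lip(P_{u,t}f)$ satisfies
\[
L(s)\le C\sqrt{N/(t-s)}+2\int_s^tL(u)\,du .
\]
Gronwall's lemma concludes the proof.
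\end{proof}

Applying (b) on $[(\tau-1)_+,\tau]$ gives, with an absolute constant,
\begin{equation}\label{ibp}
|\EE\dv F(Y_\tau)|\le C\sqrt{N/(\tau\wedge1)}\,\|F(Y_\tau)\|_2 .
\end{equation}
By the Riesz representation theorem, this says that $\rho_\tau$ has a weakly differentiable density with $I_0(\rho_\tau)\le C/(\tau\wedge1)$.

\section{Statement of Main Theorems and Heuristics of Proofs}\label{sec:main}

\subsection{Statement of Main Results}

\begin{theorem}[Diffusion limit]\label{thm:limit}
For all $\ell,T>0$ there is $C=C(\ell,T)$ with the following property. For every $N$, every $U$ satisfying Assumptions \ref{ass:1} and every $x_0\in\R^N$, the RWM chain can be coupled to the solution of \eqref{SDE}--\eqref{ODE} so that
\begin{align}
\Big\|\max_{k\le TN}|X_k-Y_{\delta A_k}|\Big\|_2&\le C\log N,\label{main1}\\
\Big\|\max_{k\le TN}|\delta A_k-\tau(k/N)|\Big\|_2&\le CN^{-1/2}\log N,\label{main2}\\
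\EE\max_{k\le TN}|X_k-Y_{\tau(k/N)}|&\le CN^{1/3}\log N.\label{main3}
\end{align}
\end{theorem}

From now on $e^{-U}$ is integrable, and $E_0=-N^{-1}\log\pi(x_0)$. The Hessian bound gives $\pi(x_0)\le(2\pi)^{-N/2}$, so $E_0>1/2$. In the regime of interest $E_0$ is of order one.

\begin{theorem}[Local equilibrium in $O(N)$ steps]\label{thm:therm}
Let Assumptions \ref{ass:1} hold and let $\epsilon\in(0,1]$. There is $C_\ell$, depending only on $\ell$, for which the following hold.
\begin{enumerate}
\item[(i)] $H(\rho_\tau|\pi)$ is nonincreasing. For all $\tau>0$ outside a set of Lebesgue measure at most $C_\ell(1+E_0)/\epsilon^2$,
\[
I_1(\rho_\tau)\le\epsilon^2,\qquad|\beta_\tau-1|\le\epsilon,\qquad|\alpha_\tau-2\Phi(-\ell r_\tau/\sqrt2)|\le\epsilon .
\]
\item[(ii)] For every $T$,
\[
\EE\,\#\Big\{k\le TN:\Big|\acc(X_k)-2\Phi\Big(-\frac{\ell|\nabla U(X_k)|}{\sqrt{2N}}\Big)\Big|>\epsilon\Big\}
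\le\frac{C_\ell(1+E_0)}{\epsilon^2}N+\frac{C(\ell,T)}\epsilon\sqrt N\log N .
\]
\item[(iii)] If $\pi$ satisfies the logarithmic Sobolev inequality $H(\cdot|\pi)\le C_{LS}I_1(\cdot)$, then $H(\rho_\tau|\pi)\le\epsilon$ for $\tau\ge C_\ell\big(1+E_0+C_{LS}\log\frac{1+E_0}\epsilon\big)$.
\end{enumerate}
\end{theorem}

Outside the exceptional times, the limit is thus close to the Langevin diffusion for $\pi$ run at speed $2\ell^2\Phi(-\ell r_\tau/\sqrt2)$. This is the speed of \cite{RGG}. For the current value of $r_\tau$ it is largest at acceptance rate $0.234$. Parts (i) and (ii) assume nothing about mixing. The next two theorems show that the exceptional times can nevertheless decide the outcome.

\begin{theorem}[Self-annealing]\label{thm:anneal}
Let Assumptions \ref{ass:1} and \ref{ass:2} hold. There is $R_0$, depending only on $\lambda$ and $\eta$, such that for every $R\ge R_0$ there is $\ell_0$ with the following property. For all $\ell\ge\ell_0$ and $\epsilon\in(0,1]$ there is $T$ such that, for all large $N$ and all $x_0$ with $R_0\le|x_0|/(K\sqrt N)\le R$,
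\[
H(\rho_\tau|\pi)\le\epsilon\qquad\text{for all }\tau\ge T .
\]
Consequently, for each sufficiently large fixed $t$, the law of $X_{\lfloor tN\rfloor}$ is within $W_1$-distance $O(N^{1/3}\log N)$ of a measure $\rho$ with $H(\rho|\pi)\le\epsilon$.
\end{theorem}

\begin{theorem}[The step size selects the phase]\label{thm:CW}
For every $\ell_1>0$ there are $\mu$, $R$ and $\ell_0$ such that, for the target $U^\mu$ of Example \ref{ex:CW} and the start $x_0=-R\mu\one$, the following hold.
\begin{enumerate}
\item[(i)] If $\ell\le\ell_1$, there is $c>0$ such that $\PP\big(m(X_k)\le-\frac12\text{ for all }k\le e^{cN}\big)\to1$. The same is true of the Langevin diffusion for $\pi$, up to time $e^{cN}$.
\item[(ii)] If $\ell\ge\ell_0$, then for every $\epsilon>0$
\[
\lim_{t\to\infty}\limsup_{N\to\infty}\PP\big(|m(X_{\lfloor tN\rfloor})-m_+|>\epsilon\big)=0 ,
\]
where $m_+>0$ is the equilibrium magnetization.
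\end{enumerate}
\end{theorem}

\begin{remark}
In this model $\EE_\pi|\nabla U|^2=\EE_\pi\Delta U\ge N/2-3/4$. The $0.234$ rule prescribes $\ell\approx1.68\,(N/\EE_\pi|\nabla U|^2)^{1/2}$, which is below $3$ for large $N$, so it falls under (i) with $\ell_1=3$. Two limitations should be noted. Theorems \ref{thm:anneal} and \ref{thm:CW}(ii) give equilibrium per coordinate, not in total variation. Also, $\ell_0$ is not explicit, and the constant in $O(N)$ may be exponentially large in $\ell^2$.
\end{remark}

\subsection{Formal Derivation of the Limit}
For $x\in\R^N$ define
\[
r(x)=\frac{|\nabla U(x)|}{\sqrt N},\qquad b(x)=\frac{\EE\,U(x+\sqrt{2\delta}\xi)-U(x)}{\ell^2},\qquad\beta(x)=\beta(r(x),b(x)).
\]
The log acceptance ratio at $x$ is approximately $\cN(-\ell^2b(x),2\ell^2r(x)^2)$. Conditioning on acceptance shifts the mean of the move by about $-\delta\beta(x)\nabla U(x)$, and hardly affects the $N-1$ directions orthogonal to the gradient. This gives \eqref{SDE}, provided that $r(Z_j)$ and $b(Z_j)$ are close to deterministic functions of time.

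The function $r$ is $N^{-1/2}$-Lipschitz and causes no difficulty. The function $b$, however, can change by order one over the length of a single move. With $e^{s\Delta}$ the heat semigroup,
\begin{equation}\label{bbar}
b=\frac{e^{\delta\Delta}U-U}{\ell^2}=\frac{\Delta\bar U}N,\qquad\text{where }\ \bar U=\frac1\delta\int_0^\delta e^{s\Delta}U\,ds .
\end{equation}
Hence $b\in C_b^2$, but all that is available pointwise is
\begin{equation}\label{bbounds}
|b|\le1,\qquad|\nabla b|\le\sqrt2/\ell,\qquad\|\nabla^2\bar U\|\le1,\qquad|\nabla\bar U-\nabla U|\le\sqrt2\,\ell .
\end{equation}
We therefore restart the diffusion from the chain $1,2,4,\dots$ moves before the current one. Over $2^p$ moves the two processes separate by about $2^{p/2}N^{-1/2}$. By Lemma \ref{lem:semigroup}(c), an error made $2^p$ moves ago is damped by $2^{-p/2}$. Each of the $O(\log N)$ scales thus contributes $N^{-1/2}$ to the error in $b$.

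\subsection{Formal Derivation of Self-Annealing}
An accepted move advances the clock $\tau$ by $\ell^2/N$. When $b\ge0$, it lowers $U$ by at most $O(\ell r)$ on average. For large $\ell$ the energy per coordinate therefore falls slowly on the time scale of the diffusion. Its derivative is $b_\tau-\beta_\tau r_\tau^2$, so $\beta_\tau\approx b_\tau/r_\tau^2$. This ratio equals $\theta$ when $\rho_\tau=\pi_\theta$. The chain thus runs at the temperature of its current state, and lowers that temperature slowly.

\section{Coupling Argument}\label{sec:coupling}

\begin{lemma}\label{lem:step}
Let $\zeta$ have density $f_x/\acc(x)$ with respect to $\cN(0,I_N)$. Then, for every $x$,
\begin{gather*}
\acc(x)\ge\tfrac12e^{-\ell^2},\qquad|\acc(x)-\alpha(r(x),b(x))|\le CN^{-1/2},\\
\big|\sqrt{2\delta}\,\EE\zeta+\delta\beta(x)\nabla U(x)\big|\le C\delta,\qquad W_2\big(\mathrm{law}(\zeta),\cN(0,I_N)\big)\le C .
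\end{gather*}
\end{lemma}
\begin{proof}
Put $g=\sqrt{2\delta}\,\nabla U(x)$, so that $|g|=\sqrt2\ell r(x)$. The increment $U(x+\sqrt{2\delta}\xi)-U(x)$ is at most $g\cdot\xi+\delta|\xi|^2$. Pairing $\xi$ with $-\xi$, as in \cite{ALPW}, gives $\acc(x)\ge\frac12\EE e^{-\delta|\xi|^2}\ge\frac12e^{-\ell^2}$.

Write the increment as $g\cdot\xi+\ell^2b(x)+\mathcal R(\xi)$. Then $\EE\mathcal R=0$ and $|\nabla\mathcal R|\le2\delta|\xi|$. The Gaussian Poincar\'e inequality gives $\EE\mathcal R^2\le4\ell^4/N$. Let $Q=-g\cdot\xi-\ell^2b(x)$ and $f^0=1\wedge e^Q$, so that $\|f_x-f^0\|_2\le2\ell^2N^{-1/2}$. This proves the second claim.

By Bessel's inequality, $|\EE[\xi(f_x-f^0)]|\le2\ell^2N^{-1/2}$ and $|\EE[\xi f^0]|\le1$. Gaussian integration by parts gives $\EE[\xi f^0]=-g\,\EE[e^Q;Q<0]=-\frac12\alpha\beta g$. Dividing by $\acc(x)$ yields $|\EE\zeta+\frac12\beta(x)g|\le CN^{-1/2}$, which is the third claim.

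Finally, the density of $\zeta$ is at most $2e^{\ell^2}$. Talagrand's inequality gives $W_2^2\le2\log(2e^{\ell^2})$.
\end{proof}

Given the past, draw $(\zeta_{j+1},\xi_{j+1})$ from an optimal coupling of the law in \eqref{jump} with $\cN(0,I_N)$. The coupling can be chosen measurably in $Z_j$ \cite[Corollary 5.22]{Vil}. Set $W_{\tau_{j+1}}-W_{\tau_j}=\sqrt\delta\,\xi_{j+1}$, and interpolate with independent Brownian bridges. Then $W$ is a Brownian motion. Its increments after $\tau_j$ are independent of $\mathcal F_j=\sigma(Z_0,\dots,Z_j,W|_{[0,\tau_j]})$. We drive $Y$ by $W$, and draw the holding times independently given $(Z,W)$. Lemma \ref{lem:step} gives the decomposition
\begin{equation}\label{decomp}
Z_{j+1}=Z_j-\delta\beta(Z_j)\nabla U(Z_j)+\sqrt2(W_{\tau_{j+1}}-W_{\tau_j})+\sqrt{2\delta}\,M_{j+1}+\varepsilon_j,
\end{equation}
where $\EE[M_{j+1}|\mathcal F_j]=0$, $\EE|M_{j+1}|^2\le C$ and $|\varepsilon_j|\le C\delta$.

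Let $n=\lceil TN\rceil+1$. The error in the coefficients is measured by
\[
e_j=\sup_{\tau_j\le s\le\tau_{j+1}}\big(\|r(Z_j)-r_s\|_2+\|b(Z_j)-b_s\|_2\big).
\]
For $s\ge\tau_i$, let $Y^i_s$ solve \eqref{SDE} with the same schedule $\beta_s$ and the same $W$ as $Y$, but started from $Y^i_{\tau_i}=Z_i$. In particular $Y^0=Y$.

\begin{lemma}\label{lem:local}
For $0\le i\le i'\le n$,
\[
\Big\|\max_{i\le q\le i'}|Z_q-Y^i_{\tau_q}|\Big\|_2\le C\sqrt\delta\Big(\sqrt{i'-i}+\sum_{q=i}^{i'-1}e_q\Big).
\]
\end{lemma}
\begin{proof}
For $s\in[\tau_q,\tau_{q+1})$ put
\[
\bar Z_s=Z_q-(s-\tau_q)\beta(Z_q)\nabla U(Z_q)+\sqrt2(W_s-W_{\tau_q}).
\]
Since $r\beta$ is bounded, $\|\bar Z_s-Z_q\|_2\le C$. Together with \eqref{betalip}, this shows that
\[
d_s=\beta_s\big(\nabla U(\bar Z_s)-\nabla U(Z_q)\big)+\big(\beta_s-\beta(Z_q)\big)\nabla U(Z_q)
\]
satisfies $\|d_s\|_2\le C(1+\sqrt Ne_q)$. By \eqref{decomp},
\[
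\bar Z_s-Y^i_s=\sum_{q\ge i:\ \tau_{q+1}\le s}(\sqrt{2\delta}M_{q+1}+\varepsilon_q)+\int_{\tau_i}^sd_u\,du-\int_{\tau_i}^s\beta_u\big(\nabla U(\bar Z_u)-\nabla U(Y^i_u)\big)du .
\]
Apply Doob's inequality to the martingale and Gronwall's lemma to the last term. The claim follows because $(i'-i)\delta\le C$ and $\delta\sqrt N=\ell\sqrt\delta$.
\end{proof}

\section{Proof of Theorem \ref{thm:limit}}\label{sec:proof1}

The theorem rests on the following estimate, proved in Section \ref{sec:drift}.

\begin{lemma}\label{lem:e}
For $j\le n$ we have $e_j\le C\big(N^{-1/2}\log N+(j+1)^{-1/2}\big)$. In particular $\sum_{j\le n}e_j\le C\sqrt N\log N$.
\end{lemma}

Since $X_k=Z_{A_k}$ and $A_k\le k$, the bound \eqref{main1} follows at once from Lemma \ref{lem:e} and Lemma \ref{lem:local} with $i=0$, $i'=n$. The other two bounds are proved in Section \ref{sec:clock}.

\subsection{Analysis of the Drift}\label{sec:drift}
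\begin{proof}[Proof of Lemma \ref{lem:e}]
By \eqref{incr}, $e_0\le C$. Fix $1\le j\le n$ and $s\in[\tau_j,\tau_{j+1}]$.

\emph{Step 1: the gradient.} The function $r$ is $N^{-1/2}$-Lipschitz and $r_s=\|r(Y_s)\|_2$. Lemma \ref{lem:semigroup}(a) gives $\|r(Y_s)-r_s\|_2\le2(\Var\,r(Y_s))^{1/2}\le C\sqrt\delta$. With \eqref{incr} and Lemma \ref{lem:local},
\begin{equation}\label{step1}
\|r(Z_j)-r_s\|_2\le C\sqrt\delta+C\delta\sum_{q<j}e_q .
\end{equation}

\emph{Step 2: the mean of the Laplacian.} Use \eqref{ibp} with $F=\nabla\bar U-\nabla U$. By \eqref{bbar} and \eqref{bbounds}, $|\EE b(Y_s)-b_s|\le C(Ns)^{-1/2}\le Cj^{-1/2}$. Next use It\^o's formula, \eqref{ibp} with $F=\nabla b$, and \eqref{incr}:
\[
|\EE b(Y_s)-\EE b(Y_{\tau_j})|\le\int_{\tau_j}^s\big|\EE(\Delta b-\beta_u\nabla U\cdot\nabla b)(Y_u)\big|du\le C\delta\sqrt{N/\tau_j}\le Cj^{-1/2}.
\]
Therefore
\begin{equation}\label{step2}
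|\EE b(Y_{\tau_j})-b_s|\le Cj^{-1/2}.
\end{equation}

\emph{Step 3: the Laplacian along the chain.} Let $\varphi_i=P_{\tau_i,\tau_j}b$ for $i\le j$. Lemma \ref{lem:semigroup}(c) for $i<j$, and \eqref{bbounds} for $i=j$, give
\[
\Lip(\varphi_i)\le C(j-i+1)^{-1/2}.
\]
Cut $[0,j]$ at the points $(j+1-2^p)_+$, $p\ge0$. This produces at most $C\log N$ blocks $[i,i']$, each with $i'-i\le j-i'+1$. On each block write
\[
\varphi_{i'}(Z_{i'})-\varphi_i(Z_i)=\big[\varphi_{i'}(Z_{i'})-\varphi_{i'}(Y^i_{\tau_{i'}})\big]+\big[\varphi_{i'}(Y^i_{\tau_{i'}})-\varphi_i(Z_i)\big].
\]
Given $\mathcal F_i$, the second bracket is centred. By Lemma \ref{lem:semigroup}(a), its variance is at most $C(i'-i)\delta\,\Lip(\varphi_{i'})^2\le C\delta$.

For $q\ge i$ we have $j-q\le2(j-i'+1)$. By Lemma \ref{lem:local}, the first bracket therefore has $L^2$ norm at most
\[
C\sqrt\delta\Big(1+\sum_{q=i}^{i'-1}\frac{e_q}{\sqrt{j-q}}\Big).
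\]
The sum over blocks telescopes from $\varphi_0(x_0)=\EE b(Y_{\tau_j})$ to $\varphi_j(Z_j)=b(Z_j)$. Hence
\begin{equation}\label{step3}
\|b(Z_j)-\EE b(Y_{\tau_j})\|_2\le C\sqrt\delta\log N+C\sqrt\delta\sum_{q<j}\frac{e_q}{\sqrt{j-q}} .
\end{equation}

\emph{Step 4: closing the estimate.} Put $a_j=\sqrt\delta\log N+(j+1)^{-1/2}$. Since $\delta\le C\sqrt{\delta/(j-q)}$, the bounds \eqref{step1}--\eqref{step3} give
\[
e_j\le Ca_j+C\sqrt\delta\sum_{q<j}\frac{e_q}{\sqrt{j-q}} .
\]
Substitute this inequality into itself once. We have
\[
\sqrt\delta\sum_{q<j}\frac{a_q}{\sqrt{j-q}}\le C\sqrt\delta\log N,\qquad\sum_{q<p<j}\frac1{\sqrt{(j-p)(p-q)}}\le C .
\]
It follows that $e_j\le Ca_j+C\delta\sum_{q<j}e_q$. As $\delta\sum_{q\le n}a_q\le C\sqrt\delta\log N$, the discrete Gronwall lemma gives $e_j\le Ca_j$.
\end{proof}

\subsection{Analysis of the Clock}\label{sec:clock}
\begin{proof}[Proof of \eqref{main2} and \eqref{main3}]
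The solution of \eqref{ODE} is the inverse of the bi-Lipschitz function $t(\tau)=\int_0^\tau(\ell^2\alpha_s)^{-1}ds$. Since $\delta/\ell^2=1/N$,
\[
\frac{\sigma_j}N-t(\tau_j)=\frac1N\sum_{q<j}\Big(w_q-\frac1{\acc(Z_q)}\Big)+\frac1{\ell^2}\sum_{q<j}\int_{\tau_q}^{\tau_{q+1}}\Big(\frac1{\acc(Z_q)}-\frac1{\alpha_s}\Big)ds .
\]
Given $Z$, the first sum has independent centred terms of bounded variance. In the second, the integrand has $L^2$ norm at most $C(e_q+N^{-1/2})$, by Lemmas \ref{lem:step} and \ref{lem:ab}(i). Doob's inequality and Lemma \ref{lem:e} give
\[
\big\|\max_{j\le n}|\sigma_j/N-t(\tau_j)|\big\|_2\le CN^{-1/2}\log N .
\]
As $\sigma_{A_k}\le k<\sigma_{A_k+1}$, this proves \eqref{main2}.

Let $h=N^{-1/3}$, and let $\omega$ be the largest increment of $Y$ over subintervals of $[0,\ell^2T]$ of length at most $h$. Treat the drift by \eqref{incr} and Cauchy--Schwarz, and the noise coordinatewise by the Brownian modulus of continuity. This gives $\EE\omega^2\le CNh\log N$, and similarly $\|\sup_{s\le\ell^2T}|Y_s-x_0|\|_2\le C\sqrt N$. By \eqref{main2}, the two clocks differ by more than $h$ with probability at most $CN^{-1/3}\log^2N$. Splitting on this event and using Cauchy--Schwarz,
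\[
\EE\max_{k\le TN}|Y_{\delta A_k}-Y_{\tau(k/N)}|\le CN^{1/3}\log N .
\]
Together with \eqref{main1}, this proves \eqref{main3}.
\end{proof}

\section{Proofs of Theorems \ref{thm:therm} and \ref{thm:anneal}}\label{sec:entropy}

\subsection{Analysis of the Entropy}
Let $u_\tau=N^{-1}\EE U(Y_\tau)$ and $S_\tau=-N^{-1}\int\rho_\tau\log\rho_\tau$. We drop the subscript $\tau$ and the argument $\rho_\tau$ when convenient. Integration by parts gives $I_\theta=I_0-2\theta b+\theta^2r^2$.

By \eqref{ibp}, the velocity $-\beta\nabla U-\nabla\log\rho$ of the curve $\rho_\tau$ is bounded in $L^2(\rho_\tau)$, locally in $\tau>0$. The chain rule for the entropy along such curves \cite[Sections 10.1.2 and 10.4.3]{AGS} shows that $S$ is locally absolutely continuous on $(0,\infty)$. With It\^o's formula it gives
\[
S'=I_0-\beta b,\qquad u'=b-\beta r^2 .
\]
Now $H(\rho_\tau|\pi_\theta)=\theta u-S+\text{const}$. Hence, whenever $\pi_\theta$ is defined,
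\begin{equation}\label{dH}
\frac d{d\tau}H(\rho_\tau|\pi_\theta)=-I_{\beta_\tau}(\rho_\tau)+(\theta-\beta_\tau)\,u'_\tau .
\end{equation}
Stam's inequality \cite{Stam} states that $S\ge\frac12\log(2\pi e/I_0)$. Also $u'\le1$. With \eqref{ibp} we obtain, for an absolute constant $C$,
\begin{equation}\label{H1}
H(\rho_1|\pi)\le E_0+C .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:therm}]
In (i) and (iii), constants depend only on $\ell$. Let $z=|r^2-b|/r$ and $I_*=\min_{\theta\in\R}I_\theta=I_0-b^2/r^2\ge0$, so that $I_1=I_*+z^2$. Rearranging \eqref{dH} at $\theta=1$ and using Lemma \ref{lem:ab}(ii),
\begin{equation}\label{Hthm}
-\frac d{d\tau}H(\rho_\tau|\pi)=I_*+\frac{(\beta r^2-b)(r^2-b)}{r^2}\ge I_*+c\min(z,z^2)\ge c\min(1,I_1).
\end{equation}
By \eqref{H1}, the set $\{\tau:I_1>\epsilon^2\}$ has measure at most $C(1+E_0)/\epsilon^2$.

Off this set $|r^2-b|\le\epsilon r$, and so $r\le2$. Compare $(r,b)$ with $(r,r^2)$ using Lemma \ref{lem:ab}(i) and (ii). This gives $|\beta-1|\le C\epsilon$ and $|\alpha-2\Phi(-\ell r/\sqrt2)|\le C\epsilon$. Replacing $\epsilon$ by $\epsilon/C$ proves (i). Part (iii) follows by integrating $-H'\ge c\min(1,H/C_{LS})$ from \eqref{H1}.

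For (ii), apply (i) with $\epsilon/2$. At most $C_\ell(1+E_0)N/\epsilon^2$ of the intervals $[\tau_j,\tau_{j+1}]$ lie inside the exceptional set. For any other $j\le n$, Lemmas \ref{lem:step} and \ref{lem:ab}(i) and Markov's inequality give
\[
\PP\big(|\acc(Z_j)-2\Phi(-\ell r(Z_j)/\sqrt2)|>\epsilon\big)\le C(e_j+N^{-1/2})/\epsilon .
\]
Given $Z$, the chain spends on average at most $2e^{\ell^2}$ steps at $Z_j$. Sum over $j$ and use Lemma \ref{lem:e}.
\end{proof}

\subsection{Analysis of the Cooling Schedule}
\begin{proof}[Proof of Theorem \ref{thm:anneal}]
Take $\ell\ge1$. The constants in Steps 1--4 do not depend on $\ell$ or $N$. Note that $\lambda\le b_\tau\le1$.

\emph{Step 1: evolution of $\cG$.} Write $\cG_\tau=\cG(\rho_\tau)$. Let $\theta\in(0,1]$, and use Lemma \ref{lem:ab}(ii) and (iii). If $\beta\ge1$, then $u'\ge0$, so $(\theta-\beta)u'\le0$. If $\beta<1$, then $0<-u'\le2r/\ell$ and $\beta r\le\min(r,1/r+2/\ell)\le3$, so $(\theta-\beta)u'\le6/\ell$. These bounds do not involve $\theta$. Hence $\cG_\tau$ is locally absolutely continuous, and \eqref{dH} gives, almost everywhere,
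\begin{equation}\label{dG}
\cG_\tau'\le-I_{\beta_\tau}(\rho_\tau)+\frac6\ell\,1_{\{\beta_\tau<1\}} .
\end{equation}

\emph{Step 2: high temperatures.} Let $\gamma=\cN(0,(\theta\Lambda)^{-1})$, which is $\theta\lambda$-strongly log-concave. Its logarithmic Sobolev inequality gives $H(\rho|\gamma)\le(I_\theta/\theta+\theta K^2)/\lambda$. With $\tilde\Psi=\theta(\Psi-\EE_\gamma\Psi)$, we have
\[
NH(\rho|\pi_\theta)=NH(\rho|\gamma)+\EE_\rho\tilde\Psi+\log\EE_\gamma e^{-\tilde\Psi}.
\]
Moreover $\EE_\rho\tilde\Psi\le NH(\rho|\gamma)+\log\EE_\gamma e^{\tilde\Psi}$ and $\log\EE_\gamma e^{\pm\tilde\Psi}\le N\theta K^2/(2\lambda)$. Thus $H(\rho|\pi_\theta)\le(2I_\theta/\theta+3\theta K^2)/\lambda$. Setting $\theta_h=\lambda\eta/(12K^2)$, we conclude that
\begin{equation}\label{hot}
\theta\le\theta_h\ \text{ and }\ \cG(\rho)\ge\eta/2\quad\Longrightarrow\quad I_\theta(\rho)\ge\lambda\eta\theta/8 .
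\end{equation}

\emph{Step 3: the chain stays hot for a long time.} Let $r_h=\sqrt{2/\theta_h}$ and $u_h=(r_h+2K)^2/(2\lambda^2)$. The confinement condition gives $u\le(r+2K)^2/(2\lambda^2)$, so $u\ge u_h$ implies $r\ge r_h$. The ratio $u_h/K^2$ depends only on $\lambda$ and $\eta$. Since $U(x)\ge\lambda|x|^2/2-K\sqrt N|x|$, we can choose $R_0(\lambda,\eta)$ so that $u_0\ge u_h+1$.

The energy increases only when $r^2<b\le1$, and then $u<u_h$. So $u_\tau\le u_0$ for all $\tau$. As $|\nabla U|^2\le2(U-\inf U)$, it follows that $r_\tau\le r_*$ for some $r_*=r_*(\lambda,K,R)\ge1$. Lemma \ref{lem:ab}(ii) now gives
\[
\beta_\tau\ge\min(1,b_\tau/r_\tau^2)\ge\theta_0:=\lambda/r_*^2\qquad\text{for all }\tau>0.
\]
By Lemma \ref{lem:ab}(iii), $u'\ge-2r_*/\ell$, so $u\ge u_h$ for $\tau\le\ell/(2r_*)$. If $\ell\ge4/(\theta_hr_h)$, the same lemma gives
\begin{equation}\label{stayhot}
\beta_\tau\le r_h^{-2}+2/(\ell r_h)\le\theta_h\qquad\text{for }\tau\le\ell/(2r_*).
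\end{equation}

\emph{Step 4: reaching the tempering path.} By \eqref{H1} and the confinement condition, $E_0$ and $\cG_1$ are at most some $C_*(\lambda,K,R)$. Put
\[
\iota_1=\min\big(\lambda\eta\theta_0/8,\ \iota(\theta_0,\eta/4)\big),\qquad T_1=1+2C_*/\iota_1,\qquad
\ell_0=\max\Big(\frac{12}{\iota_1},\,\frac4{\theta_hr_h},\,2r_*T_1\Big).
\]
Let $\ell\ge\ell_0$. By \eqref{dG}--\eqref{stayhot}, on $[1,T_1]$ we have $\cG'\le-\iota_1/2$ as long as $\cG\ge\eta/2$. So $\cG$ is at most $\eta/2$ at some time in $[1,T_1]$.

\emph{Step 5: following it.} Let $T=T_1+1+C_\ell(1+C_*)/\iota(\theta_0,\epsilon)$, with $C_\ell$ from Theorem \ref{thm:therm}. By Lemma \ref{lem:semigroup}(a), $C_P(\rho_\tau)\le\sqrt N$ on $[0,T]$ once $N$ is large.

Suppose that $\eta/2\le\cG_\tau\le\eta$ at a time $\tau\le T$. If $\beta_\tau\ge1$, the right side of \eqref{dG} is nonpositive. If $\beta_\tau<1$, then $I_{\beta_\tau}(\rho_\tau)>\iota_1$, for otherwise Assumptions \ref{ass:2} would give $\cG_\tau\le H(\rho_\tau|\pi_{\beta_\tau})\le\eta/4$. The right side of \eqref{dG} is again nonpositive. Hence $\cG_\tau\le\eta/2$ throughout $[T_1,T]$.

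By Theorem \ref{thm:therm}(i), some $\tau\in[T_1,T]$ has $I_1(\rho_\tau)\le\iota(\theta_0,\epsilon)$. Assumptions \ref{ass:2} then give $H(\rho_\tau|\pi)\le\epsilon$, and this persists by monotonicity. The assertion about the chain follows from \eqref{main3}, because $\tau(t)\ge ct$ with $c$ depending only on $\ell$.
\end{proof}

\section{Proof of Theorem \ref{thm:CW}}\label{sec:proofCW}
Let $R=\max(3,R_0)$, with $R_0$ taken for $\lambda=1/4$ and $\eta=10^{-6}$. By Lemma \ref{lem:CW}, this choice does not depend on $\mu$. In this section constants may depend on everything except $N$.

\begin{proof}[Proof of (i)]
We use an exponential drift argument in the manner of \cite{Haj}. With $y=x/\mu$ and $v=N^{-1}\sum_i(y_i-m)^2$, define
\[
F_1=\mu N(m+\tfrac12),\qquad F_2=-\mu N(m+R+1),\qquad F_3=\mu^2N(v-\tfrac1{400}).
\]
Let $\mathcal D=\{\max_iF_i\le0\}$, and let $\mathcal D_i=\mathcal D\cap\{F_i\ge-N\}$ be its three boundary layers. On $\mathcal D$ we have $r(x)\le(R+3)\mu$ and $b(x)\in[0,1]$. By Lemma \ref{lem:ab}(iii) we can fix $\mu\ge50$ so large that $\beta(x)\mu^2\ge2400$ on $\mathcal D\cap\{r>0\}$ for all $\ell\le\ell_1$. Note that $F_i(x_0)\le-2N$ for each $i$.

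We claim that
\begin{equation}\label{driftF}
\Delta F_i-\beta\,\nabla U\cdot\nabla F_i\le-cN\quad\text{on }\mathcal D_i,\qquad\text{both for }\beta=\beta(x)\text{ and for }\beta=1 .
\end{equation}
Since $V''\ge1/2$, we have $\nabla U\cdot\nabla F_3\ge\mu^2Nv$. Also $\Delta F_3\le2N$, and $v\ge1/800$ on $\mathcal D_3$. This proves the case $i=3$. For the linear functions $F_1$ and $F_2$, observe that
\[
\frac1{\mu N}\sum_i\partial_iU=\frac m4-\frac1{2N}\sum_i\tanh y_i-\frac1{20}.
\]
On $\mathcal D_2$ we have $m\le-3$, so this is at most $-0.3$. On $\mathcal D_1$ we have $m\in[-1,-\frac12]$. There the concave function $\frac m4-\frac12\tanh m-\frac1{20}$ exceeds $0.05$, as one checks at the endpoints. Replacing $\tanh m$ by the average of $\tanh y_i$ costs at most $\sqrt v/2\le0.025$. These bounds also show that $r>0$ on each layer, and \eqref{driftF} follows.

On $\mathcal D$ each $F=F_i$ has $|\nabla F|\le C\sqrt N$, and its Hessian is constant with norm at most $2$. By Lemma \ref{lem:step}, $\zeta$ has a bounded density with respect to $\cN(0,I_N)$. So, given $Z_j=x\in\mathcal D$, the increment $F(Z_{j+1})-F(x)$ has a uniformly bounded exponential moment. By the same lemma and Cauchy--Schwarz, its mean is
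\[
\delta\big(\Delta F-\beta(x)\nabla U\cdot\nabla F\big)(x)+O(N^{-1/2}).
\]
By \eqref{driftF} there is therefore $a>0$ such that, for large $N$, the conditional expectation of $e^{aF_i(Z_{j+1})}$ is at most $e^{aF_i(x)}$ on $\mathcal D_i$, and at most $Ce^{-aN}$ on $\mathcal D\setminus\mathcal D_i$.

Stop the chain on leaving $\mathcal D$, at which time some $e^{aF_i}$ exceeds one. The probability of leaving within $k$ moves is then at most $3(1+Ck)e^{-aN}$. Taking $k=e^{aN/2}$ proves the claim for RWM. For the Langevin diffusion the argument is the same: for small $a$, its generator applied to $e^{aF_i}$ is nonpositive on $\mathcal D_i$ and at most $CNe^{-aN}$ on $\mathcal D\setminus\mathcal D_i$.
\end{proof}

\begin{proof}[Proof of (ii)]
We have $|x_0|=RK\sqrt N$, so Theorem \ref{thm:anneal} applies and provides $\ell_0$. Let $E=\{|m-m_+|>\epsilon/2\}$. By Lemma \ref{lem:CW}, $\pi(E)\le e^{-c(\epsilon)N}$ for large $N$. The entropy inequality gives
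\[
\rho_\tau(E)\le\frac{NH(\rho_\tau|\pi)+\log2}{c(\epsilon)N}.
\]
By Theorem \ref{thm:anneal}, $\rho_{\tau(t)}(E)$ tends to zero when $N\to\infty$ and then $t\to\infty$. Since $m$ is $N^{-1/2}$-Lipschitz, \eqref{main3} transfers this to the chain.
\end{proof}

\section*{Appendix A}
\begin{proof}[Proof of Lemma \ref{lem:ab}]
Write $Q=-\ell^2b-\sqrt2\ell r\chi$ with $\chi\sim\cN(0,1)$.

(i) Clearly $\alpha\ge\frac12e^{-4\ell^2}$. Gaussian integration by parts gives
\[
r\beta=-\frac{\sqrt2}{\ell\alpha}\,\EE[\chi(1\wedge e^Q)].
\]
The function $q\mapsto1\wedge e^q$ is bounded and Lipschitz, hence so are $\alpha$ and $r\beta$. Then \eqref{betalip} follows from $r|\beta-\beta'|\le|r\beta-r'\beta'|+2|r-r'|$.

(ii) Another integration by parts gives $\EE[Q(1\wedge e^Q)]=\ell^2\alpha(\beta r^2-b)$. With $\kappa=1-b/r^2$, the density $p$ of $Q$ satisfies $e^{-q}p(-q)=e^{-\kappa q}p(q)$. Therefore
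\[
\alpha(1-\beta)=\int_0^\infty p(q)(1-e^{-\kappa q})\,dq,\qquad
\ell^2\alpha(\beta r^2-b)=\int_0^\infty q\,p(q)(1-e^{-\kappa q})\,dq .
\]
Both have the sign of $\kappa$. For $\kappa=0$ we get $\alpha=2\PP(Q>0)=2\Phi(-\ell r/\sqrt2)$. For $q>0$,
\[
p(q)|1-e^{-\kappa q}|=\max\big(p(q),e^{-q}p(-q)\big)(1-e^{-|\kappa|q}).
\]
Bounding the maximum below by the average yields
\[
\ell^2|\beta r^2-b|\ge\tfrac12\,\EE\big[|Q|(1\wedge e^Q)(1-e^{-|\kappa Q|})\big].
\]
The event $\{Q\ge-4\ell^2,\ |Q|\ge\ell r/2\}$ has probability at least $\frac12-\frac1{2\sqrt\pi}>\frac15$. So the right side is at least $c\,r\min(1,|\kappa|r)=c\min(r,|r^2-b|)$.

(iii) Since $\alpha\ge\PP(Q>0)$, we have $\ell^2(\beta r^2-b)\le\EE[Q\mid Q>0]$. This conditional mean increases with the mean of $Q$. For $b\ge0$ it is thus at most $\sqrt2\ell r\,\EE|\chi|\le2\ell r$. Finally,
\[
\beta\ge2e^{-\ell^2}\EE[e^{-\sqrt2\ell r\chi};\chi>0]\ge c_0e^{-\ell^2}/(1+\ell r).\qedhere
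\]
\end{proof}

\section*{Appendix B}
\begin{proof}[Proof of Lemma \ref{lem:CW}]
We have $\frac12\le V''\le1$. So the spectrum of $\nabla^2U^\mu$ lies in $[-\frac14,1]$, and $\Delta U^\mu\ge N/2-3/4\ge N/4$. The confinement condition holds with $\Lambda=I-J\one\one^T/N$. For the rest we work in the variable $y$. There $\pi_\theta$ becomes $\tilde\pi_\vartheta\propto e^{-\vartheta U^1}$, with $\vartheta=\theta\mu^2$. Let $\psi_N(\vartheta)=N^{-1}\log\int e^{-\vartheta U^1}$.

\emph{Equilibrium.} Let $\nu_{\vartheta,h}\propto e^{-\vartheta(V(z)-hz)}$ on $\R$, with log normalizing constant $L_\vartheta(h)$ and mean $M_\vartheta(h)$. This measure is $\vartheta/2$-strongly log-concave. By the Hubbard--Stratonovich transformation, $\tilde\pi_\vartheta$ is a mixture of the products $\nu_{\vartheta,h}^{\otimes N}$ with weight proportional to $e^{N\Xi_\vartheta(h)}dh$, where
\[
\Xi_\vartheta(h)=L_\vartheta(h)-\vartheta(h-B)^2/(2J).
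\]
By Laplace's method, $\psi_N(\vartheta)\to\max\Xi_\vartheta$ locally uniformly in $\vartheta>0$. The critical points of $\Xi_\vartheta$ solve
\[
h=JM_\vartheta(h)+B.\tag{B.1}
\]
Integration by parts gives $M_\vartheta(h)=h+\frac12\int\tanh z\,d\nu_{\vartheta,h}$. Since $\nu_{\vartheta,h}$ has variance at most $2/\vartheta$, it follows that
\[
|M_\vartheta(h)-h|\le\tfrac12,\qquad M_\vartheta'(h)\le1+\sqrt{\vartheta/2}.\tag{B.2}
\]
The GHS inequality of Ellis, Monroe and Newman \cite{EMN} states that $M_\vartheta$ is concave on $[0,\infty)$ when $V$ is even, grows superlinearly, and has $V'$ convex on $[0,\infty)$. This is the case here. Hence (B.1) has exactly one solution $h_+\ge0$, and $h_+>0$. Since $\Xi_\vartheta(-h)>\Xi_\vartheta(h)$ for $h<0$, it is the unique maximizer of $\Xi_\vartheta$. The mixture representation now shows that $m$ concentrates exponentially at $m_+=M_\vartheta(h_+)>0$.

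\emph{Almost critical measures.} Suppose that the second condition of Assumptions \ref{ass:2} fails. Then, along a sequence $N\to\infty$, there are $\vartheta_N\to\vartheta>0$ and measures $\rho_N$ with the following properties. They satisfy $C_P(\rho_N)\le\sqrt N$ and $\cG(\rho_N)\le\eta$, their Fisher information per coordinate relative to $\tilde\pi_{\vartheta_N}$ tends to zero, and $H(\rho_N|\tilde\pi_{\vartheta_N})>\epsilon$.

Let $m_N=\EE_{\rho_N}m$, $h_N=Jm_N+B$ and $\nu_N=\nu_{\vartheta_N,h_N}^{\otimes N}$. We have
\[
N^{-1}|\nabla\log\tilde\pi_{\vartheta_N}-\nabla\log\nu_N|^2=\vartheta_N^2J^2(m-m_N)^2,\qquad\Var_{\rho_N}m\le N^{-1/2}.
\]
So the Fisher information per coordinate relative to $\nu_N$ also tends to zero. Hence $H(\rho_N|\nu_N)\to0$ and $W_2^2(\rho_N,\nu_N)=o(N)$. In particular $m_N-M_{\vartheta_N}(h_N)\to0$. By (B.2) the sequence $h_N$ is bounded. Along a subsequence it converges to a solution $h$ of (B.1).

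If $h=h_+$, a direct computation gives the contradiction
\[
H(\rho_N|\tilde\pi_{\vartheta_N})=H(\rho_N|\nu_N)+\psi_N(\vartheta_N)-\Xi_{\vartheta_N}(h_N)-\tfrac12\vartheta_NJ\,\Var_{\rho_N}m\longrightarrow0 .
\]

If $h<0$, then $m_N<-B/J=-1/15$ for large $N$. Also $\vartheta\ge2/9$, for otherwise (B.2) would make the solution of (B.1) unique. The average variance of the coordinates under $\rho_N$ is therefore eventually at most $10$. We bound $H(\rho_N|\tilde\pi_{\vartheta'})$ from below, for every $\vartheta'>0$, in two ways.

First compare $\rho_N$ with its image under $y\mapsto-y$. The two have the same entropy, and the image has nonnegative relative entropy. So
\[
H(\rho_N|\tilde\pi_{\vartheta'})\ge-2\vartheta'Bm_N\ge\vartheta'/150 .
\]
Second, $U^1\ge-2N$, $\psi_N(\vartheta')\ge\frac12\log(2\pi/\vartheta')$, and the entropy of $\rho_N$ per coordinate is at most $\frac12\log(20\pi e)$. So
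\[
H(\rho_N|\tilde\pi_{\vartheta'})\ge-2\vartheta'-\tfrac12\log(10e\vartheta')\ge1\qquad\text{for }\vartheta'\le10^{-3}.
\]
Together these give $\cG(\rho_N)\ge10^{-3}/150>\eta$, which is again a contradiction.
\end{proof}

\end{document}
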